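\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\allowdisplaybreaks

\begin{document}
\title[Asymptotic behavior of the Whitney constants]{Length distributions and Whitney constants: sharp asymptotics and Sendov's conjectures for large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Whitney constant $W_k$ compares the error of best uniform approximation by polynomials of degree less than $k$ with the largest $k$th difference of a function. The constant $W_k'$ does the same for interpolation at $k$ equally spaced points. Sendov conjectured that $W_k\leq 1$ and $W_k'\leq 2$, while the known bounds for large $k$ are $2+e^{-2}$ and $3$. We prove that $W_k\to\frac12$ and $W_k'\to1$, with errors $O(1/\log^2k)$. Both conjectures therefore hold for all sufficiently large $k$. One step of the proof links the $k$th difference operator to the B-spline that governs factorization lengths in the numerical semigroup $\langle1,2,\ldots,k\rangle$.
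\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq2$ be an integer and let $f$ be a continuous real function on $[a,b]$. Its \emph{$k$th difference} with step $s$ and its \emph{$k$th modulus of smoothness} are
\begin{equation*}
\Delta_sf(x)=\sum_{i=0}^k(-1)^i\binom ki f(x+is),
\qquad
\omega_k(f)=\sup_{a\leq x<x+ks\leq b}|\Delta_sf(x)|.
\end{equation*}
Write $E_{k-1}(f)$ for the uniform distance from $f$ to the polynomials of degree less than $k$. Write $\LL f$ for the polynomial of degree less than $k$ that interpolates $f$ at the points $a+i(b-a)/(k-1)$, where $0\leq i\leq k-1$. The \emph{Whitney constant} $W_k$ and the \emph{Whitney interpolation constant} $W_k'$ are the least numbers such that
\begin{equation*}
E_{k-1}(f)\leq W_k\,\omega_k(f)
\qquad\text{and}\qquad
\|f-\LL f\|_\infty\leq W_k'\,\omega_k(f)
\end{equation*}
for all $f$. Neither depends on the interval.

Whitney proved in 1957 that these constants are finite \cite{Whitney}. His inequality is a basic tool of local polynomial and spline approximation \cite{DL,SP}. The early bounds for $W_k$ grew faster than exponentially, yet Sendov conjectured that
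\begin{equation*}
W_k\leq1\qquad\text{and}\qquad W_k'\leq2
\end{equation*}
for every $k$; see \cite{Sendov82} and the survey of the problem in \cite{GKS}. Ivanov and Takev obtained $W_k=O(k\log k)$ \cite{IT}, Binev obtained $O(k)$ \cite{Binev}, and Sendov showed that $W_k\leq6$ \cite{Sendov87}. Kryakin lowered the constant by means of interpolation in the mean \cite{Kryakin}. To our knowledge, the best published bounds for general $k$ are those of Gilewicz, Kryakin, and Shevchuk \cite{GKS}:
\begin{equation*}
W_k\leq2+e^{-2},\qquad W_k\leq2\ \text{ for }k\leq82000,\qquad W_k'\leq3.
\end{equation*}
The conjectures themselves have been verified only for a few small orders; see \cite{GKS,Zhelnov}. In the other direction, simple examples give $W_k\geq\frac12$ and $W_k'\geq1$.

Our main result shows that these elementary lower bounds are asymptotically exact.

\begin{Theorem}\label{Theorem:Main}
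There is an absolute constant $C$ such that the following hold for all $k\geq2$.
\begin{enumerate}
\item $\displaystyle\frac12\leq W_k\leq\frac12+\frac{C}{\log^2k}$.
\smallskip
\item $\displaystyle1\leq W_k'\leq1+\frac{C}{\log^2k}$.
\end{enumerate}
In particular, both of Sendov's conjectures are true for all sufficiently large $k$.
\end{Theorem}

We have not computed $C$, and Theorem~\ref{Theorem:Main} leaves the conjectures undecided for finitely many $k$.

One step of the proof can be expressed through two results of Garcia, Omar, O'Neill, and Yih \cite{GOOY}. They identify the limiting distribution of factorization lengths in $\langle n_1,\ldots,n_k\rangle$ through its moments, which are multiples of the complete homogeneous symmetric polynomials $h_p(1/n_1,\ldots,1/n_k)$. They then expand these polynomials as alternating sums over the generators, and the distribution turns out to be a Curry--Schoenberg B-spline. For the generators $1,2,\ldots,k$, the weights in the alternating sum are the coefficients of $\Delta_s$. Consequently, a suitable average of $k$th differences, whose coefficients are exponentially large, collapses to an expectation against a concentrated probability distribution.

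To state this precisely, let $X$ be the limit in distribution of $\ell/n$, in which $\ell$ is the length of a uniformly random factorization of $n$ in $\langle1,2,\ldots,k\rangle$. Let $\Gamma$ be independent of $X$ with density $x^{k-1}e^{-x}/(k-1)!$ on $(0,\infty)$, and put $H=\Gamma X$. Define
\begin{equation*}
\lambda_j=\sum_{i=1}^j\frac1i,\qquad\lambda=\lambda_k,\qquad
\rho_t(s)=\frac t{s^2}e^{-t/s}\quad(s,t>0).
\end{equation*}
Each $\rho_t$ is a probability density on $(0,\infty)$, and $\int_0^1\rho_t=e^{-t}$.

\begin{Theorem}\label{Theorem:Spline}
Let $k\geq3$. Then $\EE H=\lambda$ and $\Var H<2$. For $t>0$, the density of $t/H$ is
\begin{equation*}
\sigma_t=\sum_{i=1}^k(-1)^{i-1}\binom ki\rho_{it}.
\end{equation*}
Hence every bounded continuous function $f$ on $[0,\infty)$ satisfies
\begin{equation*}
\int_0^\infty\Delta_sf(0)\,\rho_t(s)\,ds=f(0)-\EE f(t/H).
\end{equation*}
\end{Theorem}

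Since $t/H$ concentrates near $t/\lambda$, the last identity says roughly that a \emph{first} difference is an average of $k$th differences. Our next result makes this precise on a bounded interval. Call $f$ \emph{admissible} if it is continuous on $[0,k]$ and $\omega_k(f)\leq1$. For $0<s\leq1$, let $Q_s$ be the polynomial of degree less than $k$ that has the same integral as $f$ over each interval $[js,(j+1)s]$, where $0\leq j<k$.

\begin{Theorem}\label{Theorem:Layer}
Let $k$ be sufficiently large, let $f$ be admissible, and let $g=f-Q_1$. Then $|g(0)|\leq1$ and, for $0<y\leq1$,
\begin{equation*}
g(y)=e^{-\lambda y}g(0)-\int_0^1\Delta_sf(0)\,\rho_{\lambda y}(s)\,ds+O(\lambda^{-2}),
\end{equation*}
with an absolute implied constant.
\end{Theorem}

Section~\ref{Section:Applications} contains the lower bounds and some consequences. We prove Theorem~\ref{Theorem:Spline} in Section~\ref{Section:Spline}, Theorem~\ref{Theorem:Layer} in Section~\ref{Section:Layer}, and Theorem~\ref{Theorem:Main} in Section~\ref{Section:Main}. Section~\ref{Section:End} lists what remains open.

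\section{Applications and Examples}\label{Section:Applications}

We first recall the standard lower bounds and illustrate Theorem~\ref{Theorem:Layer} (Subsection~\ref{Subsection:Exp}). We then record three inequalities that follow from Theorem~\ref{Theorem:Main} (Subsection~\ref{Subsection:Consequences}).

\subsection{Exponential functions}\label{Subsection:Exp}
For $c>0$, the function $f_c(x)=e^{-cx}$ has $\Delta_sf_c(x)=e^{-cx}(1-e^{-cs})^k$. Thus $\omega_k(f_c)\leq1$ on any interval $[0,b]$.

\begin{Example}\label{Example:Lower}
Fix $k$ and let $c\to\infty$. A subsequence of the best approximants to $f_c$ on $[0,1]$ converges to a polynomial $p$ such that $|1-p(0)|\leq W_k$ and $|p(x)|\leq W_k$ for $0<x\leq1$. Hence $W_k\geq\frac12$. Similarly, $\LL f_c$ converges to a polynomial $q$ with $q(0)=1$ and $|q(x)|\leq W_k'$ for $0<x\leq1$. Hence $W_k'\geq1$.
\end{Example}

\begin{Example}
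Fix $c>1$, let $f=f_{c\lambda}$ on $[0,k]$, and let $k\to\infty$. Then $\Delta_sf(0)$ tends to $0$ for $s<1/c$ and to $1$ for $s>1/c$. By \eqref{eq:Average} below, $g(0)\to1-1/c$. Theorem~\ref{Theorem:Layer} now gives $g(t/\lambda)\to e^{-ct}-e^{-t}/c$ for each $t>0$. The limit has integral zero over $(0,\infty)$, as one expects from $\int_0^1g=0$.
\end{Example}

\subsection{Three consequences}\label{Subsection:Consequences}
Let $\epsilon_k=2W_k-1$, so that $\epsilon_k=O(1/\log^2k)$.
\begin{enumerate}
\item \textbf{Divided differences.} For distinct $x_0,\ldots,x_k\in[a,b]$, subtracting a best approximant gives
\begin{equation*}
\bigg|\sum_{r=0}^k\frac{f(x_r)}{\prod_{j\neq r}(x_r-x_j)}\bigg|
\leq\frac{1+\epsilon_k}2\,\omega_k(f)\sum_{r=0}^k\frac1{\prod_{j\neq r}|x_r-x_j|}.
\end{equation*}

\item \textbf{Quadrature.} A rule on $[a,b]$ with nonnegative weights that is exact in degrees less than $k$ has error at most $2(b-a)E_{k-1}(f)\leq(1+\epsilon_k)(b-a)\omega_k(f)$.

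\item \textbf{The half-line.} Let $f$ be bounded and continuous on $[0,\infty)$. Its best approximants on $[0,b]$ are uniformly bounded there, so a subsequence converges locally to a constant as $b\to\infty$. Therefore
\begin{equation*}
\sup f-\inf f\leq(1+\epsilon_k)\sup_{x\geq0,\ s>0}|\Delta_sf(x)|.
\end{equation*}
The function $f_1$ shows that the factor cannot be less than $1$.
\end{enumerate}

\section{Proof of Theorem \ref{Theorem:Spline}}\label{Section:Spline}

We use two results from \cite{GOOY}, where the generators need not be minimal. First, by \cite[Thm.~1]{GOOY}, the limit $X$ exists, takes values in $[1/k,1]$, and has moments
\begin{equation*}
\EE X^p=\binom{p+k-1}p^{-1}h_p,\qquad\text{in which}\quad h_p=h_p\Big(1,\frac12,\ldots,\frac1k\Big)
\end{equation*}
is the sum of all monomials of degree $p$ in $1,\frac12,\ldots,\frac1k$. Second, comparing coefficients in \cite[Thm.~3]{GOOY} gives, for distinct nonzero $x_1,\ldots,x_k$,
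\begin{equation*}
h_p(x_1,\ldots,x_k)=\sum_{i=1}^k\frac{x_i^{p+k-1}}{\prod_{j\neq i}(x_i-x_j)}.
\end{equation*}
Take $x_i=1/i$. Since $\prod_{j\neq i}j/(j-i)=(-1)^{i-1}\binom ki$, we recover the known identity \cite{Dilcher}
\begin{equation*}
h_p=\sum_{i=1}^k(-1)^{i-1}\binom ki i^{-p}.
\end{equation*}

Now $\EE\Gamma^p=(p+k-1)!/(k-1)!$, so $\EE H^p=p!\,h_p$. In particular, $\EE H=h_1=\lambda$ and
\begin{equation*}
\Var H=2h_2-h_1^2=\sum_{i=1}^k\frac1{i^2}<2.
\end{equation*}
The probability density
\begin{equation*}
ke^{-x}(1-e^{-x})^{k-1}=\sum_{i=1}^k(-1)^{i-1}\binom ki\,ie^{-ix}\qquad(x>0)
\end{equation*}
also has moments $p!\,h_p$. Its moment generating function is finite near $0$, so it is determined by its moments and is the density of $H$. (Thus $H$ is distributed as the maximum of $k$ independent standard exponential variables, in agreement with R\'enyi's representation \cite{Renyi}.) A change of variables gives the density $\sigma_t$ of $t/H$. The last assertion follows from $\int_0^\infty f(is)\rho_t(s)\,ds=\int_0^\infty f\rho_{it}$. \qed

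\section{Proof of Theorem \ref{Theorem:Layer}}\label{Section:Layer}

We first compute the derivative of $Q_s$ with respect to $s$ (Subsection~\ref{Subsection:Flow}) and estimate it (Subsection~\ref{Subsection:Estimate}). This controls the size and smoothness of $g$ (Subsection~\ref{Subsection:Size}). We can then truncate the identity of Theorem~\ref{Theorem:Spline} (Subsection~\ref{Subsection:Truncation}) and use the concentration of $H$ (Subsection~\ref{Subsection:Complete}).

From now on $k$ is sufficiently large, $f$ is admissible, and $g=f-Q_1$. The notation $A\lesssim B$, like $A=O(B)$, means that $|A|\leq CB$ with $C$ absolute. Admissibility is preserved by restricting $f$ to a subinterval and rescaling. It is also preserved by the \emph{reflection} $\tilde f(x)=f(k-x)$, which replaces $g(x)$ by $g(k-x)$. A tilde marks objects built from $\tilde f$.

\subsection{Varying the step}\label{Subsection:Flow}
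Let $\Phi(x)=\int_0^xf$ and $I_s(x)=\int_0^xQ_s$. Then $I_s$ is the Lagrange interpolant of $\Phi$ at $0,s,\ldots,ks$; this also shows that $Q_s$ exists and is unique. Put
\begin{equation*}
\psi(u)=u\prod_{m=1}^k\Big(1-\frac um\Big).
\end{equation*}
For an integer $0\leq j\leq k$, regrouping the factors gives
\begin{equation}\label{eq:Local}
\psi(j+z)=(-1)^j\binom kj^{-1}z\prod_{m=1}^j\Big(1+\frac zm\Big)\prod_{m=1}^{k-j}\Big(1-\frac zm\Big).
\end{equation}
Hence the fundamental polynomials for the nodes $0,1,\ldots,k$ are $(-1)^j\binom kj\psi(u)/(u-j)$. Define
\begin{equation*}
A_j(s)=(-1)^j\binom kj(f-Q_s)(js),\qquad
P_s(u)=\sum_{j=0}^kjA_j(s)\frac{\psi(u)}{u-j}.
\end{equation*}

The bound on $A_j$ in the next lemma is a standard feature of interpolation in the mean \cite{Kryakin,GKS}. Integral representations of the remainder in terms of differences go back to \cite{IT,Binev,Sendov87}.

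\begin{Lemma}\label{Lemma:Flow}
For $0<s\leq1$ we have $|A_j(s)|\leq1$ and $\sum_{j=0}^kA_j(s)=\Delta_sf(0)$. Moreover,
\begin{equation}\label{eq:Flow}
\partial_sI_s(x)=P_s(x/s)\qquad\text{and}\qquad\partial_sQ_s(x)=\frac1sP_s'(x/s).
\end{equation}
\end{Lemma}

\begin{proof}
Differences of order $k$ annihilate $Q_s$. For $i\neq j$, the mean of $f-Q_s$ between $js$ and $is$ is zero. Only the term $i=j$ therefore survives in the average
\begin{equation}\label{eq:Average}
\int_0^1\Delta_{vs}f\big(js(1-v)\big)\,dv
=\sum_{i=0}^k(-1)^i\binom ki\int_0^1(f-Q_s)\big(js+(i-j)vs\big)\,dv=A_j(s).
\end{equation}
All arguments lie in $[0,ks]$, so $|A_j(s)|\leq1$. The sum of the $A_j(s)$ is $\Delta_s(f-Q_s)(0)=\Delta_sf(0)$.

Since $\Phi\in C^1$, the coefficients of $I_s$ are $C^1$ in $s$. Differentiating $I_s(js)=\Phi(js)$ shows that the polynomial $\partial_sI_s$, of degree at most $k$, has the value $j(f-Q_s)(js)$ at $js$. Lagrange's formula gives the first identity in \eqref{eq:Flow}. The second is its derivative in $x$.
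\end{proof}

\subsection{A polynomial estimate}\label{Subsection:Estimate}
For $0\leq j\leq k$, let
\begin{equation*}
L_j=\lambda_{k-j}-\lambda_j\qquad\text{and}\qquad R_j(s)=\sum_{i\neq j}\frac{A_i(s)}{j-i}.
\end{equation*}
Then $|L_j|\leq\lambda$ and $|R_j(s)|\leq2\lambda$.

We have $|1+v|\leq\exp(\Re v+|v|^2/2)$ for all $v\in\CC$. Apply this to the factors in \eqref{eq:Local}, with at most one factor omitted. For complex $|z|\leq5$ and $u=j+z$, we obtain
\begin{equation}\label{eq:Psi}
\psi(u)\lesssim|z|M,\qquad\frac{\psi(u)}{u-j}\lesssim M,\qquad
\frac{\psi(u)}{u-i}\lesssim\frac{|z|M}{|j-i|}\quad(i\neq j),
\end{equation}
in which $M=\binom kj^{-1}e^{-L_j\Re z}$.

\begin{Lemma}\label{Lemma:P}
Let $0<s\leq1$ and $0\leq j\leq k$. Then
\begin{align}
P_s(j+z)&\lesssim(j+|z|)\big(1+|z||R_j(s)|\big)\binom kj^{-1}e^{-L_j\Re z}&&(z\in\CC,\ |z|\leq5),\label{eq:P0}\\
P_s'(j+z)&\lesssim(j+1)(1+|L_j|)\big(1+|R_j(s)|\big)\binom kj^{-1}e^{-L_jz}&&(-1\leq z\leq1),\label{eq:P1}\\
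P_s^{(r)}(u)&\lesssim\lambda^{r-1}(1+\lambda u)^2e^{-\lambda u}&&(0\leq u\leq4,\ 1\leq r\leq3).\label{eq:P2}
\end{align}
\end{Lemma}

\begin{proof}
Let $u=j+z$. Since $i/(u-i)=-1+u/(u-i)$, Lemma~\ref{Lemma:Flow} gives
\begin{equation*}
P_s(u)=-\Delta_sf(0)\,\psi(u)+u\sum_{i=0}^kA_i(s)\frac{\psi(u)}{u-i}.
\end{equation*}
For $i\neq j$ we have $\frac1{u-i}=\frac1{j-i}-\frac z{(j-i)(u-i)}$. The last sum therefore equals
\begin{equation*}
A_j(s)\frac{\psi(u)}{u-j}+R_j(s)\psi(u)-z\sum_{i\neq j}\frac{A_i(s)}{j-i}\cdot\frac{\psi(u)}{u-i}.
\end{equation*}
By \eqref{eq:Psi}, this is $O\big((1+|z||R_j(s)|)M\big)$, which proves \eqref{eq:P0}. Cauchy's estimate on a circle of radius $1/(1+|L_j|)$ yields \eqref{eq:P1}. For \eqref{eq:P2}, take $j=0$ in \eqref{eq:P0}, note that $L_0=\lambda$, and use a circle of radius $1/\lambda$.
\end{proof}

\subsection{Size and smoothness of the remainder}\label{Subsection:Size}
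Let $G(x)=\int_0^xg=\Phi(x)-I_1(x)$. This function vanishes at $0,1,\ldots,k$.

\begin{Lemma}\label{Lemma:Size}
The following estimates hold.
\begin{enumerate}
\item $g\lesssim1$ on $[0,k]$, and $g\lesssim\lambda^2\binom{k-1}j^{-1}$ on $[j,j+1]$ for $0\leq j\leq k-1$.
\item $\int_j^{j+1}|G|\lesssim\lambda\binom{k-1}j^{-1}$ for $0\leq j\leq k-1$. If $1\leq j\leq\sqrt k$, the factor $\lambda$ can be replaced by $\lambda^{-2}$.
\item For each $0<y\leq1$ there is a polynomial $p$ such that, on $[y/2,2y]$,
\begin{equation*}
g-p\lesssim\lambda^2/k,\qquad p'\lesssim1/y,\qquad p''\lesssim1/y^2.
\end{equation*}
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a) and (b), reflection allows us to assume that $j\leq(k-1)/2$, so that $L_j\geq0$. Let $j<x\leq j+1$ and $s_0=x/(j+1)$. Then $x$ is a node for the step $s_0$, and Lemma~\ref{Lemma:Flow} gives
\begin{equation}\label{eq:Rep}
\bigg|g(x)+\int_{s_0}^1P_s'(x/s)\frac{ds}s\bigg|\leq\binom k{j+1}^{-1},
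\qquad
G(x)=-\int_{s_0}^1P_s(x/s)\,ds.
\end{equation}
The variable $u=x/s$ runs over $[x,j+1]$, and $|ds|/s=|du|/u$.

Suppose that $j=0$, and split the first integral at $s_1=\min(1,\lambda x)$. For $s\leq s_1$ we have $u\geq1/\lambda$, so this part is $O(1)$ by \eqref{eq:P2}. For $s>s_1$ we have $u<1/\lambda$ and $P_s'(u)=P_s'(0)+O(\lambda u)$. The error term contributes $O(1)$, while
\begin{equation*}
\int_{s_1}^1P_s'(0)\frac{ds}s=Q_1(0)-Q_{s_1}(0)=A_0(s_1)-A_0(1)\lesssim1.
\end{equation*}
Thus $g$ and $G$ are $O(1)$ on $[0,1]$.

Suppose that $j\geq1$. By \eqref{eq:P1} and \eqref{eq:Rep}, $g(x)\lesssim\lambda^2\binom kj^{-1}$, which completes (a). By \eqref{eq:P0} and \eqref{eq:Rep},
\begin{equation*}
\int_j^{j+1}|G|\lesssim\binom kj^{-1}\int_0^1z(1+\lambda z)e^{-L_jz}\,dz\lesssim\binom kj^{-1}\frac\lambda{(1+L_j)^3}.
\end{equation*}
Since $L_j\geq\lambda/3$ for $j\leq\sqrt k$, this proves (b).

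For (c),ature $p=Q_{y/2}-Q_1$, so that $g-p=f-Q_{y/2}$. Part (a), applied to $f(yv/2)$ for $1\leq v\leq4$, gives the first estimate. For $x\in[y/2,2y]$ and $r=1,2$, \eqref{eq:Flow} and \eqref{eq:P2} give
\begin{equation*}
x^r|p^{(r)}(x)|\leq\int_{y/2}^1\Big(\frac xs\Big)^r\big|P_s^{(r+1)}(x/s)\big|\frac{ds}s
\lesssim\int_0^4(\lambda u)^r(1+\lambda u)^2e^{-\lambda u}\frac{du}u\lesssim1.\qedhere
\end{equation*}
\end{proof}

\subsection{Truncating the identity}\label{Subsection:Truncation}
Let $t>0$ and $m=\lceil k/2\rceil$. We claim that, uniformly in $t$,
\begin{equation}\label{eq:Truncated}
\int_0^1\Delta_sf(0)\rho_t(s)\,ds=e^{-t}g(0)-\int_0^mg\,\sigma_t+O(\lambda^{-2}).
\end{equation}
Since $\Delta_sf(0)=\Delta_sg(0)$, the left-hand side equals
\begin{equation*}
e^{-t}g(0)+\sum_{i=1}^k(-1)^i\binom ki\int_0^ig\,\rho_{it}
=e^{-t}g(0)-\int_0^mg\,\sigma_t+\sum_{j=1}^{k-1}\int_j^{j+1}gK_j,
\end{equation*}
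in which
\begin{equation*}
K_j=-\sum_{i=1}^j(-1)^i\binom ki\rho_{it}\quad(j<m),\qquad
K_j=\sum_{i=j+1}^k(-1)^i\binom ki\rho_{it}\quad(j\geq m).
\end{equation*}

We have $\rho_{it}'(x)=x^{-2}\chi(it/x)$, where $\chi(v)=v(v-2)e^{-v}$ has bounded variation on $[0,\infty)$ and $\chi(0)=0$. Also
\begin{equation*}
\sum_{i=0}^n(-1)^i\binom ki=-\sum_{i=n+1}^k(-1)^i\binom ki=(-1)^n\binom{k-1}n.
\end{equation*}
The last expression is at most $\binom{k-1}j$ in absolute value if $n\leq j<m$ or if $n\geq j\geq m$. Summation by parts therefore gives $K_j'\lesssim j^{-2}\binom{k-1}j$ on $[j,j+1]$.

Because $G$ vanishes at the integers, $\int_j^{j+1}gK_j=-\int_j^{j+1}GK_j'$. Lemma~\ref{Lemma:Size}(b) now yields
\begin{equation*}
\sum_{j=1}^{k-1}\bigg|\int_j^{j+1}gK_j\bigg|\lesssim\sum_{j\leq\sqrt k}\frac1{\lambda^2j^2}+\sum_{j>\sqrt k}\frac\lambda{j^2}\lesssim\lambda^{-2}.
\end{equation*}
This proves \eqref{eq:Truncated}.

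\subsection{Concentration}\label{Subsection:Complete}
Let $0<y\leq1$, $t=\lambda y$, and $Y=t/H$. By Theorem~\ref{Theorem:Spline}, the integral $\int_0^mg\,\sigma_t$ is the expectation of $g(Y)$ over the event $Y\leq m$.

Let $\Omega$ be the event $\lambda/2\leq H\leq2\lambda$, on which $y/2\leq Y\leq2y$. Outside $\Omega$ we have $|H-\lambda|\geq\lambda/2$. Since $\EE H=\lambda$ and $\Var H<2$, it follows that
\begin{equation*}
\PP(\Omega^c)\lesssim\lambda^{-2},\qquad
\EE[H-\lambda;\Omega]=-\EE[H-\lambda;\Omega^c]\lesssim\lambda^{-1}.
\end{equation*}
On $\Omega$ we have $(Y-y)/y=(\lambda-H)/\lambda+O((H-\lambda)^2/\lambda^2)$. Lemma~\ref{Lemma:Size}(c) and Taylor's theorem then give
\begin{equation*}
g(Y)=g(y)+yp'(y)\frac{\lambda-H}\lambda+O\bigg(\frac{(H-\lambda)^2}{\lambda^2}+\frac{\lambda^2}k\bigg),
\end{equation*}
with $yp'(y)\lesssim1$. Take expectations, using $g\lesssim1$ outside $\Omega$, to get $\int_0^mg\,\sigma_t=g(y)+O(\lambda^{-2})$. Substituting this into \eqref{eq:Truncated} gives the required formula. Finally, $|g(0)|=|A_0(1)|\leq1$. \qed

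\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Main}

The lower bounds are in Example~\ref{Example:Lower}. Since $W_k$ and $W_k'$ are finite \cite{Whitney}, it suffices to prove the upper bounds for large $k$ and admissible $f$. We bound the oscillation of $g$ near an endpoint (Subsection~\ref{Subsection:TwoPoint}) and deduce (a) (Subsection~\ref{Subsection:Best}). We then estimate $g$ at the interpolation nodes (Subsection~\ref{Subsection:Nodes}) and deduce (b) (Subsection~\ref{Subsection:Lagrange}).

\subsection{A two-point inequality}\label{Subsection:TwoPoint}

\begin{Lemma}\label{Lemma:TwoPoint}
If $0\leq x<y\leq k^{-1/2}$, then $|g(x)-g(y)|\leq1+O(\lambda^{-2})$.
\end{Lemma}

\begin{proof}
Let $s_0=1-x/k$ and $Q^*(w)=\tilde Q_{s_0}(k-w)$. This polynomial has the same integrals as $f$ over the $k$ equal subintervals of $[x,k]$. Put $g^*=f-Q^*$ and $t=\lambda(y-x)/s_0$. Theorem~\ref{Theorem:Layer}, applied to $f(x+s_0v)$, gives $|g^*(x)|\leq1$ and
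\begin{equation*}
|g^*(y)-g^*(x)|\leq(1-e^{-t})|g^*(x)|+\int_0^1\rho_t+O(\lambda^{-2})\leq1+O(\lambda^{-2}).
\end{equation*}

If $x\leq w\leq y$ and $s_0\leq s\leq1$, then $k-1\leq(k-w)/s\leq k$. Use \eqref{eq:Flow} for $\tilde f$, and \eqref{eq:P1} with $j=k$ and $L_k=-\lambda$, to obtain
\begin{equation*}
|g(w)-g^*(w)|\leq\int_{s_0}^1\Big|\tilde P_s'\Big(\frac{k-w}s\Big)\Big|\frac{ds}s
\lesssim\frac xk\cdot k\lambda^2\lesssim\lambda^{-2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Best approximation}\label{Subsection:Best}
Let $\gamma(\theta)=g(k\sin^2(\theta/2))$ for $0\leq\theta\leq\pi$. We claim that there are numbers $0\leq\epsilon\lesssim\lambda^{-2}$ and $0\leq\Lambda\lesssim k^{7/8}$ such that
\begin{equation}\label{eq:Coarse}
|\gamma(\theta)-\gamma(\theta')|\leq1+\epsilon+\Lambda|\theta-\theta'|\qquad(0\leq\theta,\theta'\leq\pi).
\end{equation}

Since $g\lesssim1$, we need only consider $0<\theta'-\theta\leq k^{-7/8}$. Let $x<y$ be the corresponding points of $[0,k]$. By reflection, we may assume that $x\leq k/2$. We have $\sqrt y-\sqrt x\leq k^{-3/8}$, and there are three cases.
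\begin{itemize}
\item If $y\leq k^{-1/2}$, then Lemma~\ref{Lemma:TwoPoint} applies.
\item If $x\geq1$, then $x,y\in[1,k-1]$, where $g\lesssim\lambda^2/k$ by Lemma~\ref{Lemma:Size}(a).
\item If $x<1$ and $y>k^{-1/2}$, then $\sqrt{x/y}\geq1-k^{-1/8}$, so $y/x-1\lesssim k^{-1/8}$. Lemma~\ref{Lemma:Size}(c), centered at $x$, gives $g(y)-g(x)\lesssim k^{-1/8}$.
\end{itemize}
This proves \eqref{eq:Coarse}.

Following McShane's construction of Lipschitz functions \cite{McShane}, set
\begin{equation*}
\varphi(\theta)=\frac{1+\epsilon}2+\inf_{0\leq\theta'\leq\pi}\big(\gamma(\theta')+\Lambda|\theta-\theta'|\big).
\end{equation*}
By \eqref{eq:Coarse}, the infimum lies between $\gamma(\theta)-1-\epsilon$ and $\gamma(\theta)$. Thus $|\gamma-\varphi|\leq(1+\epsilon)/2$.

The even $2\pi$-periodic extension of $\varphi$ is $\Lambda$-Lipschitz. By Jackson's theorem \cite[Ch.~7]{DL}, it is within $O(\Lambda/k)$ of a trigonometric polynomial of degree less than $k$, which we may take to be even. Such a function is a polynomial of degree less than $k$ in $k\sin^2(\theta/2)$. Therefore
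\begin{equation*}
E_{k-1}(f)=E_{k-1}(g)\leq\frac{1+\epsilon}2+O(k^{-1/8})=\frac12+O(\lambda^{-2}).
\end{equation*}
This proves Theorem~\ref{Theorem:Main}(a).

\subsection{Values at the interpolation nodes}\label{Subsection:Nodes}
As in \cite{GKS}, we study $\LL$ through the identity $f-\LL f=g-\LL g$. The nodes are $x_i=i+i/(k-1)\in[i,i+1]$. Put
\begin{equation*}
a_i=\binom{k-1}i|g(x_i)|\qquad(0\leq i\leq k-1).
\end{equation*}
Then $a_0\leq1$, and $a_i\lesssim\lambda^2$ by Lemma~\ref{Lemma:Size}(a). On average much more is true. Write $c_+=\max(c,0)$.

\begin{Lemma}\label{Lemma:Nodes}
We have $\sum_{i=1}^{k-1}(a_i-1)_+/i\lesssim1$.
\end{Lemma}

\begin{proof}
Reflection exchanges the indices $i$ and $k-1-i$. Since also $\tilde a_0\leq1$, it suffices to bound the sum over $1\leq i\leq(k-1)/2$.

For such an $i$, let $j=k-i$ and $s_i=(k-x_i)/j$. Then
\begin{equation*}
1-s_i=\frac i{(k-1)(k-i)}\leq\frac{4i}{k^2}.
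\end{equation*}
The point $k-x_i$ is the $j$th node for the step $s_i$. Lemma~\ref{Lemma:Flow}, applied to $\tilde f$, gives
\begin{equation*}
|g(x_i)|\leq\binom ki^{-1}+\int_{s_i}^1\Big|\tilde P_s'\Big(\frac{k-x_i}s\Big)\Big|\frac{ds}s.
\end{equation*}
The argument of $\tilde P_s'$ lies in $[j-\frac12,j]$. Moreover, $L_j\leq0$ and $1+|L_j|\leq1+\log(k/i)\lesssim(k/i)^{1/4}$. Apply \eqref{eq:P1} and substitute $s=1-4v/k^2$ to obtain
\begin{equation*}
(a_i-1)_+\lesssim\frac1k\Big(\frac ki\Big)^{1/4}\int_0^ir_i(v)\,dv,
\qquad r_i(v)=1+\big|\tilde R_{k-i}(1-4v/k^2)\big|.
\end{equation*}

Hilbert's inequality \cite[Ch.~VIII]{HLP} states that $\sum_j\big|\sum_{n\neq j}c_n/(j-n)\big|^2\leq\pi^2\sum_n|c_n|^2$ for every finite sequence $(c_n)$. Hence $\sum_ir_i(v)^2\lesssim k$ for each $v$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\sum_{i\leq(k-1)/2}\frac{(a_i-1)_+}i
\lesssim k^{-3/4}\int_0^{k/2}\sum_{v\leq i\leq(k-1)/2}\frac{r_i(v)}{i^{5/4}}\,dv
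\lesssim k^{-1/4}\int_0^{k/2}v^{-3/4}\,dv\lesssim1.\qedhere
\end{equation*}
\end{proof}

\subsection{Equidistant interpolation}\label{Subsection:Lagrange}
By reflection, it suffices to estimate $g(y)-\LL g(y)$ for $0<y\leq k/2$. Let $u=(k-1)y/k$ and $w(u)=\prod_{m=1}^{k-1}(1-u/m)$. Lagrange's formula reads
\begin{equation}\label{eq:Lagrange}
\LL g(y)=\sum_{i=0}^{k-1}(-1)^i\binom{k-1}ig(x_i)\frac{u\,w(u)}{u-i}.
\end{equation}

Suppose first that $u\geq\frac12$, and let $j=\lfloor u\rfloor\leq(k-1)/2$. Apply \eqref{eq:Psi} with $k-1$ in place of $k$. Here $M\lesssim k^{-1/2}$, both for $j=0$ and for $j\geq1$. Since $a_i\lesssim\lambda^2$, we get $\LL g(y)\lesssim\lambda^3k^{-1/2}$. Also $g(y)\lesssim\lambda^{-2}$, by Theorem~\ref{Theorem:Layer} if $y\leq1$ and by Lemma~\ref{Lemma:Size}(a) otherwise. Thus $|g(y)-\LL g(y)|\leq1$ for large $k$.

Now suppose that $u<\frac12$, so that $y<1$, and put $t=\lambda y$. Since $\lambda_{k-1}u=t+O(\lambda/k)$, we have
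\begin{equation*}
0\leq w(u)\leq e^{-t}\big(1+O(\lambda/k)\big),\qquad
w(u)=e^{-t}\big(1+O(u^2+\lambda/k)\big)=e^{-t}+O(\lambda^{-2}).
\end{equation*}
The term $i=0$ in \eqref{eq:Lagrange} is $w(u)g(0)$, and Theorem~\ref{Theorem:Layer} gives
\begin{equation*}
|g(y)-w(u)g(0)|\leq e^{-t}+O(\lambda^{-2}).
\end{equation*}
For $i\geq1$ we have $1/(i-u)\leq1/i+1/i^2$. By Lemma~\ref{Lemma:Nodes}, the remaining terms in \eqref{eq:Lagrange} have total absolute value at most
\begin{equation*}
u\,w(u)\sum_{i=1}^{k-1}\frac{a_i}{i-u}\leq u\,w(u)\big(\lambda+O(1)\big)\leq Bte^{-t},
\end{equation*}
in which $B\geq1$ is independent of $y$ and $B=1+O(1/\lambda)$.

The maximum of $(1+Bt)e^{-t}$ over $t\geq0$ is $Be^{1/B-1}=1+O((B-1)^2)$. Consequently,
\begin{equation*}
|f(y)-\LL f(y)|\leq(1+Bt)e^{-t}+O(\lambda^{-2})\leq1+O(\lambda^{-2}).
\end{equation*}
This proves Theorem~\ref{Theorem:Main}(b). \qed

\section{Concluding remarks}\label{Section:End}

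All constants in the proof are effective, so each of Sendov's conjectures is reduced to a finite range of orders. That range is very large, because the argument compares powers of $\log k$ with small powers of $k$. Moderate orders appear to need a more economical method.

The error term $1/\log^2k$ reflects the relative variance of $H$, and we do not claim that it is optimal. Signed combinations of the densities $\rho_t$ could cancel further moments of $H$, all of which are given by the numbers $h_p(1,\frac12,\ldots,\frac1k)$. Finding the true orders of $W_k-\frac12$ and $W_k'-1$ is a natural next problem, as is the asymptotic behavior of the Whitney constants in $L^p$.

\end{document}
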